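# Absence of Charge Confinement in the Three-dimensional Anisotropic $t$-$J$ Model: An Exact Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the c-axis hopping amplitude $K_c$ of the anisotropic $t$-$J$ model can vanish, as it does in slave-fermion mean-field theories. With the constraint treated exactly, and for any interlayer exchange $J_c>0$, we prove that $K_c\ge\kappa t_c$, with $\kappa>0$ independent of the volume, unless the system separates completely into a hole-free magnet and a vacuum. For $t_c\le t$ and $J_c/J=(t_c/t)^2$ this excludes charge confinement at every doping and temperature when $0<J<3t$. A second bound excludes it in the ground state of the infinite-$U$ Hubbard model.

---

Charge moves easily within the planes of the cuprates and very poorly between them. It has been argued that strong correlations confine the carriers to the planes [1], and that the release of the frustrated c-axis kinetic energy drives superconductivity [2]. In its strongest form, confinement means that this kinetic energy is zero although the bare hopping is not. In this paper we decide whether that happens for the Hamiltonian

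$$H=-\sum_{\langle ij\rangle}t_{ij}(X_{ij}+X_{ji})+\sum_{\langle ij\rangle}J_{ij}\left(\mathbf S_i\cdot\mathbf S_j-\tfrac14n_in_j\right),\qquad X_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}. \tag{1}$$

Here double occupancy is forbidden, and the couplings are $t,J$ in the planes and $t_c,J_c$ between them. We put $\xi=t_c/t$; the Hubbard model gives $J_c=J\xi^2$. A site is written $i=(x,l)$, where $x\in\mathbb Z^2$ labels a *column* and $l$ a *layer*. We take a periodic cube of side $L$ with $\lfloor(1-\delta)L^3\rfloor$ electrons, in its Gibbs state at temperature $T$. At $T=0$ any ground state, averaged over translations, may be used. The quantity of interest is $K_c=\langle X_{ij}+X_{ji}\rangle$ on a c-axis bond.

Sarker [3] found in a slave-fermion mean-field theory that $K_c=0$ in a region of the $\delta$-$\xi$ plane, for $t/J=3$ and $5$. Rojo and Balseiro [4] found a similar phase at $J=J_c=0$ with another decoupling, though they expected some interplane coupling to survive in the exact state. Later support for confinement came from small clusters [5] and from a renormalized theory with a spin gap [6]. We know of no rigorous result that settles the matter. No general argument can do so, since a filled band with uniform interlayer hopping has $K_c=0$ over a whole interval of $t_c$.

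The $t$-$J$ model has one trivial way to make $K_c$ vanish. Let $f$ be the free energy per site in the thermodynamic limit, and $f_H$ its value at $\delta=0$. Convexity gives $f\le(1-\delta)f_H$. Equality means complete phase separation [7] into a hole-free region and an empty one, and then nothing hops in any direction. We show that there is no other way.

**Theorem 1.** *Let $\mathcal P$ be a compact set of parameters $(t,t_c,J,J_c,\delta,T)$ on which $t,J_c>0$, $\;t_c,J,T\ge0$, $\;0<\delta<1$, and*

$$f<(1-\delta)f_H. \tag{2}$$

*Then there are $\kappa>0$ and $L_0$ such that $K_c\ge\kappa t_c$ for all $L\ge L_0$, at every point of $\mathcal P$ with $t_c>0$. Condition (2) holds for every $0<\delta<1$ if $T>0$, or if $T=0$ and $16t+8t_c>5J+3J_c$.*

For $J_c=J\xi^2$ and $\xi\le1$ the last inequality follows from $J<3t$. The second theorem includes the point $J=J_c=0$.

**Theorem 2.** *For each $0<\delta<1$ there is $b(\delta)>0$ such that, for $T=0$, $\;0<\xi\le1$, $\;J\ge0$ and $J_c=J\xi^2$,*

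$$\liminf_{L\to\infty}K_c\ge\xi\,[\,b(\delta)-J/t\,].$$

The idea behind Theorem 1 is that a confined state must be invariant under arbitrary unitary mixing of the layers. This symmetry forces every column that exchanges charge with another to be ferromagnetic, and $J_c>0$ makes such columns unstable.

We begin with the symmetry. Let $\Gamma_l=\sum_xX_{(x,l+1),(x,l)}$, let $N_l$ be the number of electrons in layer $l$, and put $l'=l+\lfloor L/2\rfloor$. The unitary $G=\exp(\pm\frac{i\pi}2\sum_{k=l+1}^{l'}N_k)$ gives

$$G^\dagger HG=H+t_c\left[(1\pm i)\Gamma_l+(1\mp i)\Gamma_{l'}+\text{h.c.}\right].$$

Let $B$ be local, Hermitian and number conserving, and let $\hat B$ be the sum of its in-plane translates. For large $L$, $\hat B$ commutes with $\Gamma_{l'}$. No number-conserving unitary lowers the energy of a Gibbs state or a ground state [8]. Apply this to $Ge^{is\hat B}$, expand in $s$, and use $\langle[H,\hat B]\rangle=0$. After division by $L^2$,

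$$0\le2t_cK_c+s\,t_c\gamma_\pm+C_Bs^2,\qquad \gamma_\pm=\big\langle i[(1\pm i)\Gamma_l+(1\mp i)\Gamma_l^\dagger,B]\big\rangle$$

for all real $s$. The constant $C_B$ bounds $\|[\hat B,[\hat B,G^\dagger HG]]\|/2L^2$ uniformly in $L$ and on $\mathcal P$. Hence $K_c\ge0$ and

$$\gamma_\pm^2\le8C_BK_c/t_c. \tag{3}$$

Suppose that Theorem 1 fails. Then there is a sequence with $L\to\infty$ and $K_c/t_c\to0$, along which the parameters converge in $\mathcal P$ and the states converge on local observables. The limit state $\bar\omega$ is translation invariant, and by (3) it satisfies

**(a)** $\omega([\Gamma_l,B])=\omega([\Gamma_l^\dagger,B])=0$ for all $l$ and all local $B$.

We use some standard facts [9]. The limit $\bar\omega$ is a KMS state, or a ground state if $T=0$, of the limiting Hamiltonian on the number-conserving observables. It decomposes into states $\omega$ with the property

**(b)** $\omega$ is invariant and ergodic under translations along c.

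These components are labelled by the limits of averages along c. Such limits lie in the center of the representation, so almost every component is again a KMS state or a ground state. Almost every component also inherits (a), because $\Gamma_l$ commutes with an average over $R$ translates up to $O(1/R)$.

We say that an operator $O$ *annihilates* $\omega$ if $\omega(O^\dagger O)=0$. For Hermitian $B$ with spectral measure $\mu$, the KMS or ground-state condition gives $\omega([B,[H,B]])=2\int_0^\infty\nu(1-e^{-\nu/T})\,d\mu(\nu)$. Therefore

**(c)** $\omega([H,B])=0$ for all local $B$. If $B$ is Hermitian and number conserving, then $\omega([B,[H,B]])\ge0$, with equality only if $[H,B]$ annihilates $\omega$.

We will show that a state obeying (a)–(c) is either the vacuum or free of holes. No in-plane periodicity is assumed, so spirals, stripes and other inhomogeneous states are included.

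Along a column, spin and charge can be separated exactly, as in the infinite-$U$ chain [10]. Consider finitely many columns and the layers $u=1,\dots,m$. A basis state is specified by the occupied sites and, for each column, by the *word* formed by its spins read upward. The occupied sites are described by spinless fermions $d_{xu}$. Ordering the fermions column by column, we have

$$c_{(x,u)\sigma}=d_{xu}\,R_{x\sigma}\Big(1+\sum_{v<u}n_{xv}\Big), \tag{4}$$

where $R_{x\sigma}(r)$ deletes the $r$-th letter of the word if that letter is $\sigma$, and gives zero otherwise. The physical space is the subspace of (Fock space) $\otimes$ (words) in which each word has the correct length. We extend density matrices by zero outside it.

A hop along c leaves the word unchanged. With $E^x_{uv}=d^\dagger_{xu}d_{xv}$ we thus have $\Gamma_u=\sum_xE^x_{u+1,u}$. The $E^x_{uv}$ are densities or nested commutators of c-axis hops, so they are local and do not depend on the choice of block.

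The $\Gamma_u$, their adjoints and the total number generate the group $U(m)$, which acts on the layer index of $d$ and not on the words. By (a), **the density matrix of every block is $U(m)$ invariant.** In particular it is invariant under permutations of the layer index and under a phase rotation of any one layer. The latter makes $\omega(X_{ij})=0$ on c-axis bonds.

Permutation invariance leads to a factorization of the de Finetti type [11]. Let $\Pi_x$ project the first two letters of column $x$ on a singlet, and let $Q_x$ project the first letter on $\downarrow$. Both are defined to be zero if the word is too short. Let $M$ be either projector. It increases with $m$, and expectations containing it will mean their limits as $m\to\infty$. If $Y$ and $Y'$ are polynomials in the $E^x_{uv}$, with $Y'$ in layers above those of $Y$, then

$$\omega(MY)=\omega(M)\,\omega(Y),\qquad\omega(YY')=\omega(Y)\,\omega(Y'). \tag{5}$$

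Indeed, a permutation shifts $Y$ upward by any distance without changing $M$. Moreover $M$ differs from its value at a fixed large $m$, which is a local operator, by a projector of small expectation. Averaging over the shift and using (b) gives the first equality. Shifting $Y'$ gives the second.

Define

$$\rho_x=\omega(n_{x1}),\qquad C_{xy}=\omega(n_{x1}n_{y1})-\rho_x\rho_y,\qquad\tau_x=n_{x1}-n_{x2}.$$

By (5), $\omega(\tau_x\tau_y)=2C_{xy}$. For $x\ne y$, property (a) applied to $[\Gamma_1^\dagger,E^x_{21}\tau_y]=\tau_x\tau_y-2E^x_{21}E^y_{12}$ gives

$$\omega(E^x_{21}E^y_{12})=C_{xy}. \tag{6}$$

Put $q_{xy}=m^{-1}\sum_ud^\dagger_{xu}d_{yu}$. The terms of $q_{xy}^\dagger q_{xy}$ with $u\neq v$ are $-m^{-2}E^x_{uv}E^y_{vu}$, so

$$\omega(q_{xy}^\dagger q_{xy})=-C_{xy}+O(1/m). \tag{7}$$

Thus $C_{xy}\le0$ for $x\ne y$. We call column $x$ *mobile* if $C_{xy}<0$ for some $y\ne x$, and *immobile* otherwise. By the Schwarz inequality a mobile column has $C_{xx}=\rho_x(1-\rho_x)>0$. Three lemmas describe the two kinds of column.

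**Lemma 1.** *If $z$ is immobile, every local operator that changes the number of electrons in column $z$ by a fixed nonzero amount has zero expectation.*

*Proof.* We may assume that the operator conserves the total number. By (4) it is a finite sum, with coefficients independent of $m$, of terms $MY$. Here $M$ replaces given initial segments of the words by others, so $\|M\|\le1$, and

$$Y=d^\dagger_{x_1u_1}\cdots d^\dagger_{x_ru_r}\,d_{y_rv_r}\cdots d_{y_1v_1}.$$

The column $z$ occurs a different number of times among the $x_k$ and among the $y_k$.

As a function of the layer indices, $\omega(MY)$ is a $U(m)$-invariant tensor. By the first fundamental theorem of invariant theory [12], it has the form $\sum_\pi a_\pi\prod_k\delta_{u_k,v_{\pi(k)}}$, summed over permutations $\pi$. For $m\geq r$, choosing distinct indices gives

$$a_\pi=\pm\,\omega\Big(M\prod_{k=1}^rd^\dagger_{x_k,k}\,d_{y_{\pi(k)},k}\Big).$$

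At least one factor joins $z$ to a different column $y$. By permutation invariance we may average that factor over the $m-r+1$ layers not used by the others. This replaces it by $q_{zy}$ or $q_{yz}$, up to $O(r/m)$. The Schwarz inequality and (7) give $a_\pi\to0$ as $m\to\infty$. ∎

**Lemma 2.** *A mobile column $a$ is fully polarized: for a suitable spin axis, $\omega(n_{(a,l)\downarrow})=0$ for all $l$.*

*Proof.* Let $H_0$ be $H$ without the c-axis hopping. The operators $Z$ with $\omega([Z,B])=0$ for all local $B$ form a Lie algebra, by the Jacobi identity. By (a) and (c) it contains $H_0$, $\Gamma_l$ and $\Gamma_l^\dagger$.

Since $\Gamma_1$ and $\Gamma_3$ commute, only terms touching both pairs of layers $\{1,2\}$ and $\{3,4\}$ contribute to $[\Gamma_1,[\Gamma_3,H_0]]$. These are the exchange terms between layers 2 and 3, which read

$$-J_c\,n_{x2}n_{x3}\left[(1-n_{x1})\Pi_x+n_{x1}\Pi'_x\right].$$

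Here $\Pi'_x$ is the singlet projector of the second and third letters. The product $n_{x1}n_{x2}$ commutes with $\Gamma_1$, so

$$[\Gamma_1,[\Gamma_3,H_0]]=J_c\sum_x\Pi_xE^x_{21}E^x_{43}.$$

We commute further with $\Gamma_1^\dagger$ and $\Gamma_3^\dagger$ and divide by $J_c$. The Lie algebra therefore contains

$$W=\sum_x\Pi_x\tau_x\tau'_x,\qquad\tau'_x=n_{x3}-n_{x4}.$$

Choose $y\ne a$ with $C_{ay}<0$ and take $B=E^a_{12}E^y_{21}\tau'_a$. Then $[W,B]=2(\Pi_a\tau'_a-\Pi_y\tau'_y)B$. With $p_x=\omega(\Pi_x)\ge0$, Eqs. (5) and (6) give

$$0=\omega([W,B])=4C_{ay}\left(p_aC_{aa}-p_yC_{ay}\right).$$

Both terms in the bracket are nonnegative, so $p_a=0$.

By (b) the same holds with any layer as the bottom of the block. Thus no two consecutive electrons in column $a$ form a singlet, and its word in any block is totally symmetric. Using (5),

$$\omega(\mathbf S_{(a,l)}\cdot\mathbf S_{(a,k)})=\tfrac14\omega(n_{al}n_{ak})=\tfrac14\rho_a^2\qquad(l\ne k). \tag{8}$$

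Averaging over $k$ and using ergodicity gives $|\omega(\mathbf S_{(a,l)})|=\rho_a/2$, which is full polarization. ∎

**Lemma 3.** *If $a$ is mobile and $z$ is an immobile nearest neighbor of $a$, then $\omega(\mathbf S_{(a,1)}\cdot\mathbf S_{(z,1)})\ge0$.*

*Proof.* We omit the layer index and use the spin axis of Lemma 2, so that $c_{a\downarrow}$ annihilates $\omega$. Put $D=[H,c_{a\downarrow}]$. By (c),

$$0=\omega([H,[H,n_{a\downarrow}]])=-2\,\omega(D^\dagger D).$$

Split $D$ according to the change it makes in the number of electrons in column $z$. By Lemma 1 the cross terms in $\omega(D^\dagger D)$ vanish, so each part annihilates $\omega$. The part that lowers the number is

$$-t[X_{az},c_{a\downarrow}]=t\left[(1-n_{a\uparrow})c_{z\downarrow}+S_a^+c_{z\uparrow}\right].$$

Since $n_{a\downarrow}$ and $S_a^+$ annihilate $\omega$, it follows that $\omega((1-n_a)n_{z\downarrow})=0$.

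Now $n_{z\downarrow}=n_zQ_z$ and $C_{az}=0$, so (5) turns this into $(1-\rho_a)\,\omega(n_{z\downarrow})=0$. As $\rho_a<1$, neither site carries a down spin. Hence $\omega(\mathbf S_a\cdot\mathbf S_z)=\omega(n_an_z)/4\geq0$. ∎

We can now rule out mobile columns by a slow twist of the spins, as in the Mermin–Wagner argument [13]. Suppose that $a$ is mobile. In two dimensions, for any $\epsilon>0$, a logarithmic profile gives a finitely supported function $g$ with $g_a=1$ and $\sum_{\langle xy\rangle}(g_x-g_y)^2<\epsilon$. Set $\phi_{(x,1)}=g_x$ for mobile $x$, and $\phi_i=0$ on all other sites. For $\mathbf B=\sum_i\phi_i\mathbf S_i$,

$$\sum_{\lambda=1}^3[B^\lambda,[H,B^\lambda]]=\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2\left[\tfrac34t_{ij}(X_{ij}+X_{ji})-2J_{ij}\,\mathbf S_i\cdot\mathbf S_j\right]. \tag{9}$$

Three kinds of bond contribute to the expectation.

- On c-axis bonds the hopping term vanishes. By (8), each mobile column contributes $-J_cg_x^2\rho_x^2$.
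- An in-plane bond between a mobile and an immobile column contributes at most zero, by Lemmas 1 and 3.
- Bonds between two mobile columns contribute at most $(3t/4+3J/2)\epsilon$ in total.

Property (c) therefore requires $J_c\rho_a^2\le(3t/4+3J/2)\epsilon$, which is false for small $\epsilon$. So every column is immobile.

It follows that $\omega(X_{ij})=0$ on every bond. Since $[n_i,[H,n_i]]=\sum_jt_{ij}(X_{ij}+X_{ji})$, the equality case of (c) shows that

$$[H,n_i]=\sum_jt_{ij}(X_{ij}-X_{ji})$$

annihilates $\omega$. Let $i=(x,1)$ and $j=(y,1)$ be neighbors. The only term that lowers the number in column $y$ is $tX_{ij}$, so by Lemma 1 it annihilates $\omega$ by itself. Hence

$$0=\omega(X_{ij}^\dagger X_{ij})=\omega(n_j(1-n_i))=\rho_y(1-\rho_x).$$

This holds for every ordered pair of neighbors. Thus all $\rho_x$ equal $0$ or all equal $1$, as claimed.

The limit state is consequently $\bar\omega=\delta\,\omega_{\rm vac}+(1-\delta)\omega'$, where $\omega'$ is translation invariant and has no holes. The entropy per site $s$ is affine and, by subadditivity, upper semicontinuous. With $e$ the energy per site, the Gibbs variational principle [9] gives

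$$f\ge e(\bar\omega)-Ts(\bar\omega)=(1-\delta)[e(\omega')-Ts(\omega')]\ge(1-\delta)f_H.$$

This contradicts (2) and proves the bound on $K_c$.

It remains to check the stated conditions for (2). Since $f$ is convex in the density and vanishes at zero density, it suffices to verify (2) at one small density. Fully polarized electrons are free. As the density goes to zero, their free energy per particle tends to $-\infty$ for $T>0$, and to $-4t-2t_c$ for $T=0$. The case $T>0$ follows at once. For $T=0$, the singlet projectors joining one spin to $k$ others sum to at most $(k+1)/2$ [14]. Taking $k=4$ and $k=2$ gives $f_H\ge-(5J+3J_c)/4$. This completes the proof of Theorem 1.

Condition (2) cannot be dropped. The ground-state energy is concave and even in $t_c$, and never exceeds $(1-\delta)f_H$. If (2) fails at $T=0$ for some $t_c>0$, the energy is therefore constant for all smaller $t_c$, and $K_c\to0$ there.

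Theorem 2 follows from a trial state. Let $\eta$ be a ground state of one infinite plane at doping $\delta$, averaged over lattice symmetries, spin rotations and phase rotations. Let $e_2$ be its energy per site, and let $\alpha=\eta(X_{xy})$ for neighbors $x,y$. Comparison with the polarized Fermi sea, whose amplitude is $\alpha_0(\delta)\in(0,\frac12]$, gives

$$-4t\alpha-2J\le e_2\le-4t\alpha_0.$$

We assume $J\le\alpha_0t$, so that $\alpha\ge\alpha_0/2$.

Stack independent copies of $\eta$ and group the layers in pairs. In the pair $\{1,2\}$, $\Pi_x=\frac14n_{x1}n_{x2}-\mathbf S_{(x,1)}\cdot\mathbf S_{(x,2)}$ is the singlet projector of the rung. Define $O=-\Pi_xX_{(x,2),(y,1)}(1-n_{y2})$. Because a singlet is odd under exchange of its two letters, (4) gives

$$[\Gamma_1^\dagger,O]=\Pi_xX_{(x,1),(y,1)}(1-n_{y2})+\Pi_xX_{(x,2),(y,2)}(1-n_{y1}).$$

In the stacked state the term $\mathbf S\cdot\mathbf S$ in $\Pi_x$ averages to zero, by the spin-rotation invariance of each layer. The expectation of the commutator is therefore

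$$\zeta=\tfrac12\alpha\,\eta(n_x(1-n_y))\ge\tfrac12\alpha^2,$$

where the last step is the Schwarz inequality.

Now rotate every pair by $e^{is\hat B}$, with $B=i(O^\dagger-O)$. The in-plane energy is stationary at $s=0$. Hopping between different pairs keeps zero expectation, and the c-axis exchange is never positive. Hopping within the pairs contributes $-st_c\zeta$ per site at first order. Since $J,t_c\le t$, the trial energy per site is at most $e_2-st_c\zeta+Cts^2$, with $C$ a numerical constant. The best choice of $s$ gives $e_2-t_c^2\zeta^2/(4Ct)$.

On the other hand, $e_2$ is convex in the density, so the exact energy per site is at least $e_2-J_c-t_cK_c-o(1)$. Comparing the two bounds,

$$\liminf_{L\to\infty}K_c\ge\xi\left[\frac{\zeta^2}{4C}-\frac Jt\right].$$

Theorem 2 follows with $b=\min(\alpha_0,\alpha_0^4/256C)$. For $J>\alpha_0t$ it is trivial, because $K_c\ge0$.

In summary, for $J_c>0$ the c-axis kinetic energy of the $t$-$J$ model can vanish only through complete phase separation. Three points should be noted. (1) The phases with $K_c=0$ found in Refs. [3] and [4] do not exist in the exact models, at any doping. In a mean-field theory $K_c$ is a product of amplitudes, and one factor can vanish. In the exact model, Eq. (3) makes $K_c=0$ a much stronger requirement. (2) The total c-axis optical weight is proportional to $t_cK_c$ [15], so it is at least of order $t_c^2$ at fixed $J_c>0$. Correlations cannot reduce it to a higher power of $t_c$. The constant $\kappa$ comes from a compactness argument and is not explicit. Along the curve $J_c=J\xi^2$, with $J<3t$, we have proved that $K_c>0$ for every $0<\xi\le1$, but we have proved a linear bound down to $\xi=0$ only for $T=0$ and small $J/t$. (3) The theorems do not say how the optical weight is distributed in frequency. A vanishing c-axis Drude weight, or confinement of coherence in the sense of Refs. [1, 6], remains possible. If it occurs in a metallic state of this model, it cannot be due to a vanishing hopping amplitude.

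---

[1] D. G. Clarke, S. P. Strong and P. W. Anderson, Phys. Rev. Lett. **72**, 3218 (1994); D. G. Clarke and S. P. Strong, Adv. Phys. **46**, 545 (1997).

[2] S. Chakravarty, A. Sudbø, P. W. Anderson and S. Strong, Science **261**, 337 (1993).

[3] S. K. Sarker, arXiv:cond-mat/9503162.

[4] A. G. Rojo and C. A. Balseiro, Phys. Rev. B **60**, 84 (1999).

[5] P. S. Cornaglia, K. Hallberg and C. A. Balseiro, arXiv:cond-mat/0112390.

[6] S. K. Sarker and T. Lovorn, arXiv:0910.2204.

[7] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[8] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[9] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics* (Springer), Vol. 1, Sec. 4.3; Vol. 2, Secs. 5.3 and 6.2.

[10] W. J. Caspers and P. L. Iske, Physica A **157**, 1033 (1989); M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

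[11] E. Størmer, J. Funct. Anal. **3**, 48 (1969); for fermions, V. Crismale and F. Fidaleo, arXiv:1203.4530.

[12] H. Weyl, *The Classical Groups* (Princeton University Press, 1939).

[13] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

[14] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[15] See, for example, S. Chakravarty, arXiv:cond-mat/9801025.
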